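\documentclass{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\df}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\overline{\mathsf{G}}}
\newcommand{\cMV}{\overline{\mathsf{MV}}}
\newcommand{\UG}{\mathsf{UG}}
\newcommand{\CMV}{\mathsf{CMV}}
\newcommand{\tl}{\mathbin{\triangleleft}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[One equation for metric completeness]{Metric completeness of lattice-ordered groups by one equation of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

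\begin{document}

\begin{abstract}
Abbadini, Marra and Spada proved that metrically complete unital lattice-ordered groups are equivalent to a variety, obtained from MV-algebras by adding an operation of countable arity and six equations. Four of these equations have infinite depth. We show that one equation of finite depth suffices, in which the infinitary operation occurs only once and its arguments follow a periodic pattern. We also give a short axiomatisation by two periodic equations. Both results hold without an order unit, for all Archimedean uniformly complete lattice-ordered groups. In the negative direction, we prove that none of these categories is equivalent to a class of finitary structures that is axiomatisable in $L_{\infty\omega}$, or pseudo-elementary, or closed under substructures.
\end{abstract}

\keywords{Lattice-ordered group, MV-algebra, metric completeness, uniform completeness, infinitary variety, equational axiomatisation, infinitary logic}
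\subjclass[2020]{Primary: 06F20. Secondary: 06D35, 08A65, 08B05, 03C75}

\maketitle
\tableofcontents

\section*{Introduction}

Compact Hausdorff spaces are dual to a variety of infinitary algebras \cite{Duskin}. The infinitary part of its theory is generated by the series $\sum_n 2^{-n}x_n$, as shown by Isbell \cite{Isbell}, and Marra and Reggio \cite{MR} axiomatised this series over MV-algebras by finitely many equations of finite depth. The series requires division by $2$, so it has no meaning in a general lattice-ordered group ($\ell$-group, for short).

Abbadini, Marra and Spada \cite{AMS} recently overcame this obstacle. They proved that the category $\cG$ of metrically complete unital $\ell$-groups, and the equivalent category $\cMV$ of metrically complete MV-algebras, are equivalent to a variety $\CMV$. This is defined by adding to MV-algebras an operation $\gamma$ of countably infinite arity and six equations \cite[Thms.~4.8 and~5.11]{AMS}. The axioms are finite in number, but four of them contain an infinite family of MV-terms of unbounded depth, one for each precision $2^{-n}$. Moreover, the construction depends on an order unit. In this paper we remove both features, and we reduce the use of the infinitary operation to a single occurrence.

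We call an equation \emph{periodic} if the infinitary operation is not nested in it, and each of its lists of arguments is produced from finitely many finitary terms by shifting the indices of the variables (Definition~\ref{d:periodic}). Such an equation has finite depth, and can be written as a finite string. For a sequence $\bm x$ in an MV-algebra, put
\[
x\tl y\df x\wedge(y\ominus x),\qquad D\bm x\df(x_2\tl x_3,\ x_3\tl x_4,\ x_4\tl x_5,\ \dots).
\]
Our first result (Theorem~\ref{t:two}) is that an MV-algebra is metrically complete precisely when it admits an operation $\sigma$ satisfying the two periodic equations
\begin{align}
\sigma(\bm x)&=(x_2\tl x_3)\oplus\sigma(D\bm x),\tag{M1}\label{M1}\\
\sigma(D\bm x)&=\sigma(D\bm x\oplus D\bm x)\ominus\sigma(D\bm x).\tag{M2}\label{M2}
\end{align}
The resulting variety is isomorphic to $\cMV$. The operator $D$ takes the place of division: it has integer coefficients, yet it reduces the norm of every sequence by at least one half. It also fixes the sequence of Fibonacci multiples of an infinitesimal, and this yields the Archimedean property.

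Over MV-algebras, finitely many equations can always be merged into one, so the number of equations is a poor measure of an axiomatisation. Merging does not reduce the number of occurrences of the infinitary symbol. Our main result (Theorem~\ref{t:one}) brings that number to its minimum: for a suitable operation $\tau$, a single periodic equation of the form
\[
\bigl(\tau(s_1,s_2,s_3,\dots)\vee l\bigr)\wedge r=w,
\]
with $l$, $r$, $w$ and all $s_n$ finitary terms, defines a variety isomorphic to $\cMV$. Both of our varieties are term-equivalent to $\CMV$; the gain comes from the choice of the primitive operation. The compound arguments $s_n$ cannot be dispensed with, since every axiomatisation over MV-algebras contains an equation with infinitely many compound subterms (Proposition~\ref{p:flat}).

The two theorems do not need a unit. Let $\UG$ be the category of Archimedean $\ell$-groups that are complete for relatively uniform convergence \cite{CL}. Its unital members are exactly the metrically complete $\ell$-groups, and it contains every Banach lattice. We prove that $\UG$ is isomorphic to a variety, defined over $\ell$-groups by one periodic equation with one occurrence of the infinitary symbol.

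Finally, we strengthen the negative part of \cite{AMS}. There it is shown that $\cG$ is equivalent neither to an elementary class, nor to a class of finitary algebras closed under isomorphisms, subalgebras and products \cite[Cors.~7.6 and~7.7]{AMS}. We exclude all classes axiomatisable in $L_{\infty\omega}$, the classes of their reducts, and all classes closed under substructures, with relation symbols allowed (Theorem~\ref{t:skolem}). Since completeness is expressible in $L_{\omega_1\omega_1}$, countable strings of quantifiers are both necessary and sufficient.

Several ideas come from earlier work. Equation \eqref{M1} is an analogue of the unfolding law for infinite midpoints of Escard\'o and Simpson \cite{ES}. The use of doubling to improve an error bound, as in \eqref{M2}, appears in \cite[Sec.~5]{AMS}. Truncation by an additional argument was used by Abbadini \cite{Abb20} to present Dedekind $\sigma$-complete $\ell$-groups as a variety. The last step of the proof of Theorem~\ref{t:skolem} adapts his proof \cite{Abb26} of a theorem of Lieberman, Rosick\'y and Vasey \cite{LRV}.

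\section{Preliminaries on \texorpdfstring{$\ell$}{l}-groups and MV-algebras}

We write $\N\df\{1,2,\dots\}$. Bold letters denote sequences indexed by $\N$, and finitary operations act on sequences entrywise. For background, see \cite{BKW,CDM}.

All $\ell$-groups are Abelian. We use freely that their identities may be checked in $\R$, and that $kg\leq kh$ implies $g\leq h$ for $k\in\N$. We set
\[
g^+\df g\vee0,\qquad [g]_u\df(g\wedge u)^+,
\]
so that $[g]_u$ is the truncation of $g$ to the interval $[0,u^+]$. For $u\geq0$, let $G_u$ consist of the $g\in G$ such that $|g|\leq nu$ for some $n$. The element $u$ is a \emph{unit} if $G_u=G$. In a unital $\ell$-group $(G,1)$ we write $[g]$ for $[g]_1$.

An $\ell$-group is \emph{Archimedean} if $0\leq ne\leq u$ for all $n\in\N$ implies $e=0$. In the unital case it is enough to consider $u=1$.

\begin{definition}[Completeness]
Let $u\geq0$. A sequence $\bm g$ is \emph{$u$-Cauchy} if, for every $k\in\N$, we have $k|g_n-g_m|\leq u$ for all large $n,m$. It \emph{$u$-converges} to $g$ if, for every $k\in\N$, we have $k|g_n-g|\leq u$ for all large $n$.
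\begin{enumerate}
\item A unital $\ell$-group is \emph{metrically complete} if it is Archimedean and every $1$-Cauchy sequence $1$-converges.
\item An $\ell$-group is \emph{uniformly complete} if it is Archimedean and, for every $u\geq0$, every $u$-Cauchy sequence $u$-converges.
\end{enumerate}
With unital homomorphisms and with all homomorphisms, respectively, these form the categories $\cG$ and $\UG$.
\end{definition}

In an Archimedean $\ell$-group a sequence has at most one limit, even if $u$ is allowed to vary. Limits commute with the operations and with homomorphisms, and they preserve inequalities.

\begin{lemma}\label{l:local}
An $\ell$-group $G$ is uniformly complete if and only if $(G_u,u)$ is metrically complete for every $u\geq0$. A unital $\ell$-group is uniformly complete if and only if it is metrically complete.
\end{lemma}
\begin{proof}
The group $G$ is Archimedean exactly when every $G_u$ is. A $u$-Cauchy sequence has a tail inside a coset of $G_u$, and that coset contains any $u$-limit of the sequence. This gives the first assertion, and one half of the second. Now let $(G,1)$ be metrically complete. A $u$-Cauchy sequence $\bm g$ is $1$-Cauchy, and so has a limit $g$. Letting $m\to\infty$ in $k|g_n-g_m|\leq u$ shows that it $u$-converges to $g$.
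\end{proof}

We need the following known results.

\begin{theorem}\label{t:known}\leavevmode
\begin{enumerate}
\item \textup{\cite[Thm.~3.9]{Mundici}} The interval $\Gamma(G,1)\df[0,1]$ of $G$, with $x\oplus y\df[x+y]$ and $\neg x\df1-x$, is an MV-algebra. The functor $\Gamma$ is an equivalence between unital $\ell$-groups and MV-algebras.
\item \textup{\cite[Cor.~13.2.6]{BKW}} Every Archimedean unital $\ell$-group embeds in some $\R^X$, the unit being sent to the constant function $1$.
\item \textup{\cite[Thm.~2.11]{AMS}} The MV-algebra $\Gamma(G,1)$ is metrically complete, that is, semisimple and complete in its natural metric, if and only if $(G,1)$ is metrically complete.
\end{enumerate}
\end{theorem}

Thus $\cG$ is equivalent to the category $\cMV$ of metrically complete MV-algebras. In (2), $1$-convergence is convergence in the supremum norm $\norm{\cdot}$. Recall also that $x\ominus y=(x-y)^+$.

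\begin{remark}\label{r:terms}
For each term $t$ of unital $\ell$-groups there is an MV-term that agrees with $[t]$ on every $\Gamma(G,1)$. Indeed, the value of $[t]$ at the generators of a free MV-algebra is an element of that algebra, and the claim follows from Theorem~\ref{t:known}(1).
\end{remark}

We now make precise the kind of axiomatisation we look for. Our variables are finitely many ordinary variables, together with the entries $x_1,x_2,\dots$ of finitely many sequence variables $\bm x$. The \emph{shift} $St$ of a finitary term $t$ is obtained by raising the index of each such entry by one.

\begin{definition}[Periodic equation]\label{d:periodic}
A list of finitary terms is \emph{periodic} if, after finitely many initial terms, it has the form
\[
t_1,\dots,t_k,\ St_1,\dots,St_k,\ S^2t_1,\dots,S^2t_k,\ \dots
\]
An equation is \emph{periodic} if the infinitary symbol is applied in it only to periodic lists of finitary terms.
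\end{definition}

\begin{definition}[Presentation]
Add one operation symbol of countably infinite arity to the language of MV-algebras. A set of equations \emph{presents} $\cMV$ if:
\begin{enumerate}
\item an MV-algebra has an expansion satisfying the equations if and only if it is metrically complete;
\item this expansion is unique;
\item every MV-homomorphism between such algebras preserves the new operation.
\end{enumerate}
In other words, the forgetful functor is an isomorphism from the resulting variety onto $\cMV$. Presentations of $\UG$ over $\ell$-groups are defined in the same way.
\end{definition}

\section{A halving operator on sequences}

In any $\ell$-group, set
\[
x\tl y\df\bigl(x\wedge(y-x)\bigr)^+,\qquad (D\bm x)_n\df x_{n+1}\tl x_{n+2}.
\]
On unit intervals this agrees with the definition in the Introduction. For $x,y\geq0$ we have
\begin{equation}\label{e:basic}
0\leq x\tl y\leq x,\qquad 2(x\tl y)\leq y,\qquad x\tl2x=x.
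\end{equation}
Moreover, $D(2\bm x)=2D\bm x$. In this section $(G,1)$ is a unital $\ell$-group and $A\df\Gamma(G,1)$. By \eqref{e:basic} and induction,
\begin{equation}\label{e:halving}
\bm x\in A^\N\quad\text{implies}\quad 2^kD^k\bm x\in A^\N\ \text{ for all }k\geq0.
\end{equation}
The first entries of the sequences $D^k\bm x$ can encode any sequence that decreases quickly enough.

\begin{lemma}\label{l:blocks}
Let $b_j\geq0$ satisfy $2^{3^j}b_j\leq1$ for all $j\in\N$. There is $\bm x\in A^\N$ such that $(D^k\bm x)_1=b_j$ if $k=3^j$ with $j\in\N$, and $(D^k\bm x)_1=0$ for all other $k\in\N$. If $b_j=0$ for all $j<m$, then the first $3^m$ entries of $\bm x$ may be taken to be $0$.
\end{lemma}
\begin{proof}
By the \emph{block of length $L$ on $b$} we mean the entries $b,2b,\dots,2^{L-1}b$, placed in positions $L,\dots,2L-1$. Let $\bm x$ consist of the blocks of length $3^j+1$ on $b_j$, with $0$ elsewhere. Consecutive blocks are separated by at least one position, and this remains true if all lengths are lowered by the same amount.

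Let $\bm y$ be a sequence made of separated blocks. By \eqref{e:basic}, $(D\bm y)_n=y_{n+1}$ if positions $n+1$ and $n+2$ lie in the same block, and $(D\bm y)_n=0$ otherwise. Hence $D$ replaces the block of length $L$ on $b$ by the block of length $L-1$ on $b$, which is empty if $L=1$. A block occupies position $1$ exactly when it has length $1$. For the $j$th block this happens after $3^j$ steps.
\end{proof}

\begin{proposition}\label{p:core}
The $\ell$-group $(G,1)$ is metrically complete if and only if there is a function $s\colon A^\N\to A$ such that, for all $\bm x$,
\begin{equation}\label{e:core}
s(\bm x)=(D\bm x)_1+s(D\bm x),\qquad 2s(D\bm x)\leq s(2D\bm x).
\end{equation}
In that case $s(\bm x)=\sum_{k\geq1}(D^k\bm x)_1$, and the inequality in \eqref{e:core} is an equality.
\end{proposition}
\begin{proof}
($\Rightarrow$). By \eqref{e:halving}, the $k$th term of the series has norm at most $2^{-k}$, so the series converges to an element $s(\bm x)\in A$. Splitting off its first term gives the first relation. The second holds with equality because $D$ commutes with doubling.

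($\Leftarrow$). Suppose that $0\leq ne\leq1$ for all $n$. Let $\bm x\df(e,e,2e,3e,5e,\dots)$ be the sequence of Fibonacci multiples of $e$. Since $x_{n+2}-x_{n+1}=x_n\leq x_{n+1}$, we have $D\bm x=\bm x$. Hence $s(\bm x)=e+s(\bm x)$, and $e=0$. So $G$ is Archimedean.

We next show that $2^ks(D^k\bm x)\leq1$ for all $\bm x\in A^\N$ and $k\geq0$. This is clear for $k=0$. For the inductive step, apply the inductive hypothesis to $2D\bm x\in A^\N$:
\[
2^{k+1}s(D^{k+1}\bm x)\leq2^ks(2D^{k+1}\bm x)=2^ks\bigl(D^k(2D\bm x)\bigr)\leq1.
\]
Iterating the first relation gives $s(\bm x)=\sum_{i=1}^k(D^i\bm x)_1+s(D^k\bm x)$. Therefore the series in the statement converges to $s(\bm x)$.

By Lemma~\ref{l:blocks}, every series $\sum_jb_j$ with $0\leq2^{3^j}b_j\leq1$ now converges in $G$. A $1$-Cauchy sequence has a subsequence $\bm h$ with $2^{3^j}|h_{j+1}-h_j|\leq1$. Summing the positive and the negative parts of the increments separately, we see that $\bm h$ converges. Hence so does the original sequence.
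\end{proof}

\section{An axiomatisation by two periodic equations}

In the absence of a unit, the operation takes one more argument $u$, which serves as a local unit. Put $D_u\bm x\df D([\bm x]_u)$, and consider the periodic equations
\begin{align}
\sigma(u;\bm x)&=(D_u\bm x)_1+\sigma(u;D_u\bm x),\tag{U1}\label{U1}\\
2\sigma(u;D_u\bm x)&=[\sigma(u;2D_u\bm x)]_u.\tag{U2}\label{U2}
\end{align}

\begin{theorem}\label{t:two}
The equations \eqref{M1} and \eqref{M2} present $\cMV$. The equations \eqref{U1} and \eqref{U2} present $\UG$.
\end{theorem}
\begin{proof}
Suppose that $\sigma$ satisfies \eqref{M1} and \eqref{M2} on $\Gamma(G,1)$. Put $q\df\sigma(D\bm x)$ and $r\df\sigma(2D\bm x)$, noting that $2D\bm x=D\bm x\oplus D\bm x$ by \eqref{e:halving}. From \eqref{M2} we get $q=q\tl r$, so that $2q\leq r\leq1$. Since also $2(D\bm x)_1\leq1$, the sum in \eqref{M1} is not truncated. Thus $\sigma$ satisfies \eqref{e:core}. By Proposition~\ref{p:core}, the algebra is metrically complete and $\sigma(\bm x)=\sum_{k\geq1}(D^k\bm x)_1$. Conversely, by the same proposition, this series satisfies \eqref{M1} and \eqref{M2} in every metrically complete MV-algebra.

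Suppose that $\sigma$ satisfies \eqref{U1} and \eqref{U2} on an $\ell$-group $G$. By \eqref{U2} we have $0\leq2\sigma(u;D_u\bm x)\leq u^+$. Then \eqref{U1} and \eqref{e:basic} give $0\leq\sigma(u;\bm x)\leq u^+$ for all $\bm x$. So the truncation in \eqref{U2} has no effect, and $\sigma(u;-)$ satisfies \eqref{e:core} in $(G_{u^+},u^+)$. By Proposition~\ref{p:core} and Lemma~\ref{l:local}, $G$ is uniformly complete. The right-hand side of \eqref{U1} depends on $\bm x$ only through $[\bm x]_u$, and so
\[
\sigma(u;\bm x)=\sum_{k\geq1}\bigl(D^k[\bm x]_u\bigr)_1.
\]
Conversely, in a uniformly complete $\ell$-group this series converges and satisfies both equations, again by Lemma~\ref{l:local} and Proposition~\ref{p:core}.

In both settings the partial sums are finitary terms, and homomorphisms preserve limits. Hence homomorphisms preserve $\sigma$.
\end{proof}

\begin{remark}
A variety presenting $\cMV$ is isomorphic over the category of sets to the variety $\CMV$ of \cite[Thm.~4.7]{AMS}, and hence is term-equivalent to it. In particular, $\sigma$ and $\gamma$ are definable from each other over MV-algebras.
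\end{remark}

\section{A recursion with exactly one solution}

An equation with a single occurrence of an operation cannot compare two of its values. We shall instead use an operation whose computation can be guessed by auxiliary variables and checked one step at a time. This section constructs that operation.

Let $(G,1)$ be a unital $\ell$-group and $A\df\Gamma(G,1)$. An \emph{input} is a sequence $\bm v=(a_n,b_n,c_n,d_n)_{n\in\N}$ in $G^4$. Given an input and a sequence of \emph{states} $(x_n,y_n,z_n)\in A^3$, put $f_n\df y_n\tl x_n$ and define the \emph{carries}
\begin{equation}\label{e:carries}
\begin{aligned}
\alpha_n&\df\bigl(f_{n+1}-2[b_n]\bigr)^+,\\
\beta_n&\df\bigl(f_{n+1}\wedge(x_{n+1}-2y_{n+1})\wedge(3f_{n+1}-2x_n)\bigr)^+,\\
\zeta_n&\df z_{n+1}\wedge\bigl([d_{n+1}]-[d_n]\bigr)^+.
\end{aligned}
\end{equation}
These lie in $A$, and $\alpha_n,\beta_n\leq f_{n+1}$.

\begin{definition}[Solution]
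A sequence of states is a \emph{solution} for $\bm v$ if, for all $n$,
\begin{equation}\label{e:rec}
x_n=[a_n+\alpha_n],\qquad y_n=[b_n+\beta_n],\qquad z_n=[c_n+\zeta_n].
\end{equation}
Its \emph{output} is $[x_1+z_1]$.
\end{definition}

The state at level $n+1$ determines the state at level $n$: one computes $x_n$ first, and then $y_n$ and $z_n$. The recursions for $(x_n,y_n)$ and for $z_n$ are independent of each other. Since carries lie in $A$, the system does not change when the entries of $\bm v$ are truncated to $[-1,1]$.

\begin{lemma}\label{l:estimate}
Let $G=\R$. Suppose that two sequences of states, the second marked by tildes, satisfy \eqref{e:rec} for the same input and all $n<N$. Then, for $n<N$,
\[
|x_n-\tilde x_n|,\ |y_n-\tilde y_n|\leq\left(\tfrac34\right)^{N-n-1},\qquad |z_n-\tilde z_n|\leq\frac1{N-n}.
\]
\end{lemma}
\begin{proof}
Put $m_k\df\max\{f_k,\tilde f_k\}$. We claim that, if $k<N$ and $m_k>\frac34m_{k+1}$, then $(x_k,y_k)=(\tilde x_k,\tilde y_k)$. By symmetry, assume $f_k=m_k$. By \eqref{e:basic} we have $x_k\geq2f_k>\frac32m_{k+1}$, so $\beta_k=0$. Then $[b_k]=y_k\geq f_k>\frac34m_{k+1}$, so $\alpha_k=\tilde\alpha_k=0$. It follows that $\tilde x_k=x_k$, then that $\tilde\beta_k=0$, and finally that $\tilde y_k=y_k$. This proves the claim.

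If the pairs $(x_k,y_k)$ and $(\tilde x_k,\tilde y_k)$ differ for $k=n$, then they differ for all $k$ with $n\leq k\leq N$. In that case the claim gives $m_{n+1}\leq(\frac34)^{N-n-1}$. The carries $\alpha_n,\tilde\alpha_n,\beta_n,\tilde\beta_n$ lie in $[0,m_{n+1}]$, and the first two bounds follow.

For $k<N$, the number $|z_k-\tilde z_k|$ is bounded both by $|z_{k+1}-\tilde z_{k+1}|$ and by $([d_{k+1}]-[d_k])^+$. So if $\varepsilon\df|z_n-\tilde z_n|$ is positive, then $[d_{k+1}]-[d_k]\geq\varepsilon$ for $n\leq k<N$. Adding these inequalities gives $(N-n)\varepsilon\leq1$.
\end{proof}

\begin{proposition}\label{p:solution}
If $(G,1)$ is metrically complete, then every input has exactly one solution.
\end{proposition}
\begin{proof}
Embed $G$ in $\R^X$ and apply Lemma~\ref{l:estimate} at each point. Uniqueness is immediate. For existence, set the states at levels $\geq N$ equal to $0$, and compute the lower ones by \eqref{e:rec}. At each level, the resulting states form a Cauchy sequence as $N\to\infty$. Their limits satisfy \eqref{e:rec}.
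\end{proof}

We write $T(\bm v)$ for the output of this solution. Unital homomorphisms send solutions to solutions, and hence preserve $T$.

\begin{lemma}\label{l:pell}
Let $P_0\df0$, $P_1\df1$ and $P_{n+1}\df2P_n+P_{n-1}$. Let $j\in\N$ and $0\leq3^je\leq1$. The input with $a_j=P_je$, $b_j=P_{j-1}e$, and all other entries $0$, has a solution with output $e$.
\end{lemma}
\begin{proof}
Take the state $(P_ne,P_{n-1}e,0)$ for $n\leq j$, and $(0,0,0)$ for $n>j$. These lie in $A^3$ because $P_n\leq3^n$. For $n\geq j$ all carries vanish. For $n<j$ we have $f_{n+1}=P_ne$ and $x_{n+1}-2y_{n+1}=P_{n-1}e$. Hence $\alpha_n=P_ne$, $\beta_n=P_{n-1}e$ and $\zeta_n=0$, as required.
\end{proof}

\section{An axiomatisation with one occurrence of the infinitary operation}

The idea is to guess the carries, and to alter the input so that the guess becomes correct. A guess that was already correct leaves the input unchanged, and the equation then prescribes the value of the operation at that input. Two further variables control where, and in which direction, the alteration is made.

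We keep the notation of the previous section. An \emph{assignment} consists of an input $\bm v$, a \emph{guess} $(\hat\alpha_n,\hat\beta_n,\hat\zeta_n)_{n\in\N}$ in $A^3$, and two elements $p,q\in A$. Define
\[
x_n\df[a_n+\hat\alpha_n],\quad y_n\df[b_n+\hat\beta_n],\quad z_n\df[c_n+\hat\zeta_n],\quad w\df[x_1+z_1],
\]
and let $f_n$, $\beta_n$, $\zeta_n$ be computed from these states as in \eqref{e:carries}. Put
\[
\bar p\df[2p],\qquad p^\circ\df(2p-1)^+,
\]
and likewise for $q$. Let $r\df\bar p\vee\bar q$, and write $\langle t\rangle_g^h\df(t\vee(-g))\wedge h$. The \emph{corrected input} $\bm v'$ is given by
\begin{equation}\label{e:correct}
\begin{aligned}
b'_n&\df b_n+\langle\hat\beta_n-\beta_n\rangle_r^r, &
a'_n&\df a_n+\bigl\langle\hat\alpha_n-(f_{n+1}-2[b'_n])^+\bigr\rangle_r^r,\\
c'_n&\df c_n+\langle\hat\zeta_n-\zeta_n\rangle_{\bar q}^{\bar p}, &
d'_n&\df d_n.
\end{aligned}
\end{equation}
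The entries of $\bm v'$ at level $n$ are fixed terms in $p$, $q$ and the variables of levels $n$ and $n+1$. Our equation is
\begin{equation}\tag{E}\label{E}
\bigl(\tau(\bm v')\vee(w-p^\circ)\bigr)\wedge(w+q^\circ)=w.
\end{equation}
Subtracting $w$ and taking negative and positive parts, we see that \eqref{E} is equivalent to
\begin{equation}\label{e:split}
\bigl(w-\tau(\bm v')\bigr)^+\wedge p^\circ=0\qquad\text{and}\qquad\bigl(\tau(\bm v')-w\bigr)^+\wedge q^\circ=0.
\end{equation}

\begin{lemma}\label{l:sound}
If $(G,1)$ is metrically complete, then $\tau=T$ satisfies \eqref{E} for every assignment.
\end{lemma}
\begin{proof}
Since $T$ is preserved by the evaluations $G\to\R$, we may assume $G=\R$. By \eqref{e:split}, we must show that $p>\frac12$ implies $T(\bm v')\geq w$, and that $q>\frac12$ implies $T(\bm v')\leq w$.

In either case $r=1$. Guesses and carries lie in $[0,1]$, so the two truncations by $r$ in \eqref{e:correct} have no effect. Hence $(x_n,y_n)_{n\in\N}$ satisfies the first two equations of \eqref{e:rec} for $\bm v'$. By Lemma~\ref{l:estimate} and the independence of the two recursions, $x_1$ is the corresponding entry of the solution for $\bm v'$.

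If $p>\frac12$, then $\bar p=1$, so $c'_n+\zeta_n\geq c_n+\hat\zeta_n$. That is,
\[
z_n\leq\bigl[c'_n+\bigl(z_{n+1}\wedge([d_{n+1}]-[d_n])^+\bigr)\bigr]\qquad\text{for all }n.
\]
The right-hand side is increasing in $z_{n+1}$. Therefore $z_1$ is at most the value obtained at level $1$ by running the third recursion for $\bm v'$ downwards from $z_N$. By Lemma~\ref{l:estimate}, as $N\to\infty$ this value tends to the corresponding entry of the solution for $\bm v'$. Thus $w\leq T(\bm v')$. If $q>\frac12$, the same argument applies with the inequalities reversed.
\end{proof}

Call an assignment \emph{quiet} if $\bm v'=\bm v$.

\begin{remark}\label{r:exact}
Suppose that the guess consists of the carries of a solution for $\bm v$. Then the assignment is quiet, whatever $p$ and $q$ are, and $w$ is the output of that solution. For $p=q=1$, equation \eqref{E} then says that $\tau(\bm v)=w$.
\end{remark}

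\begin{lemma}\label{l:force}
Suppose that a function $\tau\colon(A^4)^\N\to A$ satisfies \eqref{E} for every quiet assignment whose input has entries in $A$. Then $(G,1)$ is metrically complete.
\end{lemma}
\begin{proof}
\emph{Step 1: $G$ is Archimedean.} Let $0\leq ne\leq1$ for all $n$, and consider the input $\bm v=(0,0,0,ne)_{n\in\N}$. The constant sequences of states $(0,0,0)$ and $(0,0,e)$ are both solutions. By Remark~\ref{r:exact}, $0=\tau(\bm v)=e$.

We may now regard $G$ as a unital $\ell$-subgroup of $\R^X$. Give $X$ the coarsest topology for which the members of $A$ are continuous, and let $\overline A$ be the uniform closure of $A$ in $[0,1]^X$.

If a closed interval lies in a relatively open subset $U$ of $[0,1]$, then some unary MV-term is $1$ on the interval and $0$ outside $U$: take a meet of two functions of the form $[kt+l]$, with $k,l$ suitable integers. Taking finite meets, we find that for every open $V\subseteq X$ and every $\xi\in V$ some member of $A$ is $1$ at $\xi$ and $0$ outside $V$.

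\emph{Step 2: if $e_j\in A$ have pairwise disjoint supports and $3^je_j\leq1$ for all $j\in\N$, then $\sum_je_j\in A$.} Here the support of $e_j$ is the open set $V_j\df\{e_j>0\}$. Put $e_0\df0$, and let $V_0$ be the interior of $X\setminus\bigcup_{j\geq1}V_j$. Consider the input
\[
\bm v\df(P_ne_n,\,P_{n-1}e_n,\,0,\,0)_{n\in\N}.
\]
Fix $j\geq0$ and $\xi\in V_j$. On $V_j$, the input $\bm v$ agrees with the input of Lemma~\ref{l:pell} for $e=e_j$, or with the zero input if $j=0$. As the guess, take the carries of the solution given by that lemma, or zero if $j=0$. Let $p=q\in A$ be $1$ at $\xi$ and $0$ outside $V_j$.

The corrections in \eqref{e:correct} vanish on $V_j$, where the guess is correct. They also vanish outside $V_j$, where $\bar p=\bar q=0$. So the assignment is quiet, and evaluating \eqref{E} at $\xi$ gives $\tau(\bm v)(\xi)=e_j(\xi)$. Thus the continuous functions $\tau(\bm v)$ and $\sum_je_j$ agree on the dense set $\bigcup_{j\geq0}V_j$, and hence everywhere.

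\emph{Step 3: if $g\in\overline A$ and $\norm g\leq\frac19$, then $g\leq e\leq3g$ for some $e\in A$.} For $j\in\N$, put $\eta_j\df9^{-j-1}$ and choose $g_j\in A$ with $\norm{g_j-g}\leq\eta_j/6$. Let $\psi_j$ be a unary MV-term that is $1$ on $[\frac56\eta_j,\frac{55}6\eta_j]$ and $0$ outside $(\frac12\eta_j,10\eta_j)$. Set
\[
e_j\df2g_j\wedge\psi_j(g_j)\in A.
\]
Where $\eta_j\leq g\leq9\eta_j$, we have $\psi_j(g_j)=1$, and so $e_j\geq g$. Where $e_j>0$, we have
\[
\tfrac13\eta_j<g<11\eta_j,\qquad e_j\leq2g+\tfrac13\eta_j\leq3g,\qquad e_j\leq20\eta_j\leq3^{-j}.
\]
In particular, $e_i$ and $e_j$ have disjoint supports when $|i-j|\geq2$. By Step~2, the sum of the $e_j$ with $j$ even and the sum of those with $j$ odd belong to $A$. Their join is the required $e$, because the intervals $[\eta_j,9\eta_j]$ cover $(0,\frac19]$.

\emph{Step 4: if $c_n\in A$ and $\norm{c_n}\leq10^{-n}$ for all $n$, then $\sum_nc_n\in A$.} The tail $t_n\df\sum_{m>n}c_m$ lies in $\overline A$ and has norm at most $10^{-n}/9$. By Step~3, choose $e_n\in A$ with $t_n\leq e_n\leq3t_n$. Then $d_n\df\sum_{m<n}e_m$ lies in $A$. Consider the input $\bm v\df(0,0,c_n,d_n)_{n\in\N}$, for which $\zeta_n=z_{n+1}\wedge e_n$.

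Fix $N\in\N$. We use two guesses, both with $\hat\alpha_n=\hat\beta_n=0$. For these, $x_n=y_n=0$, and the entries $a_n$ and $b_n$ are not altered. All the sums below are at most $1$.

First take $p=1$, $q=0$ and $\hat\zeta_n\df\sum_{n<m\leq N}c_m$. Then $\hat\zeta_n\leq z_{n+1}\wedge e_n=\zeta_n$ for all $n$, so the assignment is quiet. Equation \eqref{E} gives $\tau(\bm v)\geq c_1+\dots+c_N$.

Next take $p=0$, $q=1$ and
\[
\hat\zeta_n\df\begin{cases}e_N+\sum_{n<m\leq N}c_m&\text{if }n<N,\\ e_n&\text{if }n\geq N.\end{cases}
\]
For $n<N$ we have $\hat\zeta_n=z_{n+1}$. Hence $\hat\zeta_n\geq\zeta_n$ for all $n$, and the assignment is again quiet. Equation \eqref{E} gives $\tau(\bm v)\leq c_1+\dots+c_N+e_N$. Letting $N\to\infty$, we obtain $\sum_nc_n=\tau(\bm v)\in A$.

To conclude, every Cauchy sequence in $G$ has a subsequence whose $n$th increment has norm at most $10^{-n}$. Step~4, applied to the positive and to the negative parts of the increments, shows that this subsequence converges in $G$.
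\end{proof}

\begin{theorem}\label{t:one}
Each of the categories $\cMV$ and $\UG$ is presented by a single periodic equation in which the infinitary symbol occurs exactly once. In particular, $\cG$ is equivalent to a variety defined over MV-algebras by one such equation.
\end{theorem}
\begin{proof}
\emph{The category $\cMV$.} We must write \eqref{E} in the language of MV-algebras. We encode each $a_n$ as a difference $a_n^1-a_n^2$ of two elements of $A$, do the same for $b_n$ and $c_n$, and take $d_n\in A$. Thus $\tau$ has seven arguments at each level.

If $a=a^1-a^2$ is corrected to $a'=a+\delta$ in \eqref{e:correct}, we correct its code to
\[
\tilde a^1\df[a^1+\delta],\qquad\tilde a^2\df[\tilde a^1-a'].
\]
For $\delta=0$ this returns $(a^1,a^2)$. In general, $\tilde a^1-\tilde a^2$ is the truncation of $a'$ to $[-1,1]$. We check this in $\R$. It is clear if $0\leq\tilde a^1-a'\leq1$. If $\tilde a^1<a'$, then $\tilde a^1<a^1+\delta$; so $\tilde a^1=1$, $\tilde a^2=0$ and $a'>1$. If $\tilde a^1>a'+1$, then $\tilde a^1>a^1+\delta$; so $\tilde a^1=0$, $\tilde a^2=1$ and $a'<-1$.

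By Remark~\ref{r:terms}, the corrected codes form a periodic list $\bm s$ of MV-terms, and $w$ is an MV-term. Since $\tau$ takes values in $A$, equation \eqref{E} becomes
\[
\bigl(\tau(\bm s)\vee(w\ominus p^\circ)\bigr)\wedge(w\oplus q^\circ)=w.
\]
An MV-algebra with an operation satisfying this equation is metrically complete, by Lemma~\ref{l:force} applied to codes with second component $0$. Proposition~\ref{p:solution} and Remark~\ref{r:exact} then show that $\tau$ sends every code of an input $\bm v$ to $T(\bm v)$. Conversely, this operation satisfies the equation by Lemma~\ref{l:sound}, because truncating the input to $[-1,1]$ does not affect $T$. We have already observed that homomorphisms preserve $T$.

\emph{The category $\UG$.} Give $\tau$ an additional first argument $u$. In all the formulas above, replace $1$ by $u^+$, and each guess variable by its truncation to $[0,u^+]$. The input, $p$ and $q$ range over the whole group. Then \eqref{E} is a periodic equation over $\ell$-groups.

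Let $G$ be uniformly complete. The system \eqref{e:rec} depends only on the truncation of the input to $[-u^+,u^+]$. So it has a unique solution, by Proposition~\ref{p:solution} applied to $G_{u^+}$. Let $T(u;\bm v)$ be its output; this operation is preserved by homomorphisms.

We verify \eqref{e:split} for $T$. All corrections lie in $[-u^+,u^+]$. Hence neither $w$ nor $T(u;\bm v')$ changes if we truncate the entries of $\bm v$ to $[-2u^+,2u^+]$ and replace $p,q$ by $[p]_u,[q]_u$. This replaces $p^\circ$ and $q^\circ$ by their meets with $u^+$, which does not affect \eqref{e:split}, as $|T(u;\bm v')-w|\leq u^+$. All the data now lie in $G_{u^+}$, where Lemma~\ref{l:sound} applies.

Conversely, let $\tau$ satisfy \eqref{E} on an $\ell$-group $G$. Since $0\leq w\leq u^+$, the relations \eqref{e:split} persist when $\tau(u;-)$ is replaced by $[\tau(u;-)]_u$. By Lemma~\ref{l:force}, every $(G_{u^+},u^+)$ is metrically complete, so $G$ is uniformly complete. Given $u$ and $\bm v$, take the carries of the solution as the guess, and take
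\[
p=q=u^++|\tau(u;\bm v)-T(u;\bm v)|.
\]
Then $\bm v'=\bm v$ and $w=T(u;\bm v)$, and \eqref{e:split} forces $\tau(u;\bm v)=T(u;\bm v)$.
\end{proof}

\section{The axiomatisations cannot be made finitary}

We first show that the infinitely many compound arguments in our equations are unavoidable. A term is \emph{compound} if it is not a variable.

\begin{proposition}\label{p:flat}
Let $\mathsf V$ be a variety of MV-algebras with additional operations of arbitrary arities. Suppose that $\mathsf V$ is defined by equations each of which has only finitely many distinct compound subterms. If the standard MV-algebra $[0,1]$ is the reduct of a member of $\mathsf V$, then so is some MV-algebra that is not semisimple. The same holds for $\ell$-groups, with $\R$ in place of $[0,1]$ and ``Archimedean'' in place of ``semisimple''.
\end{proposition}
\begin{proof}
Let $R\in\mathsf V$ have the given reduct, and let $R^*$ be an ultrapower of that reduct by a non-principal ultrafilter $\mathcal U$ on $\N$. It has non-zero infinitesimals. Choose a representative $\rho(a)\in R^\N$ of each $a\in R^*$. For each additional operation $h$, define $h((a_i)_i)$ to be the class of $h((\rho(a_i))_i)$. The same formula holds for the operations of the reduct.

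Fix a defining equation and a valuation in $R^*$, and write $t^*$ for the value of a subterm $t$. For each compound subterm $t=h((t_i)_i)$, the equality
\[
\rho(t^*)_k=h\bigl((\rho(t_i^*)_k)_i\bigr)
\]
holds for $\mathcal U$-almost all $k$. There are finitely many such subterms, so for almost all $k$ these equalities hold simultaneously. For such $k$, induction shows that $\rho(t^*)_k$ is the value of $t$ in $R$ under the valuation $x\mapsto\rho(x^*)_k$. Since $R$ satisfies the equation, so does $R^*$.
\end{proof}

We now allow an arbitrary change of finitary language. Classes of structures are regarded as categories, with all homomorphisms as morphisms.

\begin{definition}[Skolem class]
A class $\mathsf K$ of structures in a finitary language, possibly with relation symbols, is a \emph{Skolem class} if the following holds for some infinite cardinal $\kappa$. Every $M\in\mathsf K$ can be equipped with at most $\kappa$ finitary operations such that each non-empty subset closed under them is a substructure of $M$ belonging to $\mathsf K$.
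\end{definition}

Every class closed under substructures is a Skolem class. So is the class of models of a set of sentences of $L_{\infty\omega}$: add Skolem functions for their subformulas and the negations of these, and apply the Tarski--Vaught test. The property passes to classes of reducts. It therefore holds for pseudo-elementary classes and, by Shelah's Presentation Theorem \cite[Ch.~4]{Baldwin}, for the class of models of any abstract elementary class.

The underlying-set functor of a Skolem class need not preserve directed colimits, as semisimple MV-algebras show. Hence the criterion used in \cite{AMS,LRV} does not apply directly. We shall construct one chain whose union stays in the class.

\begin{theorem}\label{t:skolem}
None of the categories $\cG$, $\cMV$ and $\UG$ is equivalent to a Skolem class.
\end{theorem}
\begin{proof}
Let $\mathsf V$ be either of the varieties of Theorem~\ref{t:two}, and let $F_J$ be its free algebra on a set $J$. Suppose that $\Phi\colon\mathsf V\to\mathsf K$ is an equivalence with a Skolem class, with cardinal $\kappa$. Put
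\[
\theta\df|\Phi(F_1)|+\aleph_0,\qquad\mu_0\df\aleph_0,\qquad\mu_{n+1}\df\bigl(\mu_n+\kappa+|\Phi(F_{\mu_n})|\bigr)^\theta.
\]
Choose a cardinal $\lambda$ larger than every $\mu_n$, and let $M\df\Phi(F_\lambda)$, equipped with operations as in the definition. For $J\subseteq\lambda$, the algebra $F_J$ is a retract of $F_\lambda$, and we regard it as a subalgebra. Let $M_J$ be the image of $\Phi(F_J)$ in $M$.

Suppose that $N\in\mathsf K$ is a substructure of $M$ with $|N|\leq\nu$, where $\nu$ is infinite. Up to isomorphism, its inclusion is $\Phi(h)$ for some $h\colon B\to F_\lambda$. We have
\[
|B|=|\hom(F_1,B)|=|\hom(\Phi(F_1),N)|\leq\nu^\theta.
\]
Each element of $F_\lambda$ involves only countably many generators. So $h$ factors through $F_J$, and $N\subseteq M_J$, for some $J$ with $|J|\leq\nu^\theta$.

Using this observation, choose recursively sets $J_0\subsetneq J_1\subsetneq\dots\subseteq\lambda$ with $|J_n|=\mu_n$, such that the closure of $M_{J_n}$ under the chosen operations is contained in $M_{J_{n+1}}$. The set $M_{J_0}$ is non-empty, because $F_{J_0}$ has more than one endomorphism. Since the operations are finitary, $N\df\bigcup_nM_{J_n}$ is closed under them, and so $N\in\mathsf K$. Write its inclusion as $\Phi(h)$, with $h\colon B\to F_\lambda$. As $\Phi$ is full and faithful, each inclusion $F_{J_n}\subseteq F_\lambda$ factors through $h$.

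Pick generators $j_n\in J_n\setminus J_{n-1}$ for $n\in\N$. Let $g\colon F_1\to F_\lambda$ send the generator to
\[
w\df j_1\oplus\sigma(j_2,j_3,\dots),\qquad\text{respectively}\qquad w\df j_1+\sigma(j_2;j_3,j_4,\dots).
\]
The image of $h$ is a subalgebra containing every $j_n$, so it contains $w$. Hence $g$ factors through $h$, and $\Phi(g)$ takes its values in $N$.

Let $R$ be $[0,1]$, respectively $\R$. For $t\in[0,1]$, let $e_t\colon F_1\to R$ send the generator to $t$. Fix $b\in\Phi(F_1)$, and choose $n$ with $\Phi(g)(b)\in M_{J_n}$. By Lemma~\ref{l:blocks} there is $\varepsilon>0$ such that every $s\in[0,\varepsilon]$ equals $\sum_{k\geq1}(D^k\bm x)_1$ for some $\bm x\in[0,1]^\N$ whose first $n$ entries vanish.

Let $t,t+s\in[0,1]$ with $0\leq s\leq\varepsilon$, and take such an $\bm x$. Let $\varphi\colon F_\lambda\to R$ send $j_1$ to $t$, send $j_2$ to $1$ in the case of groups, and send all other generators to $0$. Let $\varphi'$ differ from $\varphi$ only in that it sends the sequence argument of $\sigma$ in $w$ to $\bm x$. Then $\varphi g=e_t$ and $\varphi'g=e_{t+s}$. Moreover, $\varphi$ and $\varphi'$ agree on $J_n$, so $\Phi(\varphi)$ and $\Phi(\varphi')$ agree on $M_{J_n}$. Therefore
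\[
\Phi(e_t)(b)=\Phi(e_{t+s})(b).
\]
Finitely many such steps give $\Phi(e_0)(b)=\Phi(e_1)(b)$. Since $b$ was arbitrary, $\Phi(e_0)=\Phi(e_1)$. This contradicts the faithfulness of $\Phi$.
\end{proof}

\begin{remark}
In their usual finitary languages, $\cG$, $\cMV$ and $\UG$ are each defined by a sentence of $L_{\omega_1\omega_1}$: the unit and Archimedean conditions need only countable connectives, and completeness needs one countable string of quantifiers. By Theorem~\ref{t:skolem}, no change of finitary language makes finite strings of quantifiers sufficient, however long the conjunctions are allowed to be.
\end{remark}

\end{document}
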